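\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main Theorem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Fc}{\mathcal{W}^c}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title{Global Stability of Compact Center Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37D30, 57R30}
\keywords{Partially Hyperbolic Diffeomorphisms, Compact Foliations, Reeb Stability}

\begin{abstract}
Reeb's global stability theorem is false for foliations of codimension greater than one. We show that it holds in every codimension for the center foliation of a transitive or conservative partially hyperbolic diffeomorphism with uniquely integrable center: if one leaf is compact with finite holonomy, then all leaves are compact and their volumes are bounded. The center bundle need only be assumed integrable near that leaf, since integrability on the whole manifold and dynamical coherence are part of the conclusion. For conservative $\mathcal{C}^2$ maps, a positive volume set of compact leaves has the same effect. Unique integrability is not needed if one of the strong bundles is one dimensional.
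\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Partial Hyperbolicity and Compact Leaves.}

Skew products over Anosov maps are the basic partially hyperbolic systems with compact center leaves, and two kinds of results aim at recognizing them. The first kind assumes that all center leaves are compact and asks, with C. Pugh, whether their volumes are bounded. For general foliations they need not be \cite{Su}. The second kind assumes compactness only somewhere and propagates it. The model here is a theorem of C. Bonatti and A. Wilkinson in dimension three \cite{BW}. In this article we prove a theorem of the second kind in all dimensions.

Throughout, $M$ is a closed connected manifold and $f:M\to M$ is a $\mathcal{C}^1$ diffeomorphism with non-wandering set $\Omega(f)$.

\begin{definition}
The map $f$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into non-trivial bundles and a Riemannian metric such that, for all unit vectors $v^\sigma\in E^\sigma_x$,
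$$\norm{df(v^s)}<\norm{df(v^c)}<\norm{df(v^u)},\qquad \norm{df(v^s)}<1<\norm{df(v^u)}.$$
\end{definition}

The bundles $E^s,E^u$ are tangent to invariant foliations with leaves $W^s(x),W^u(x)$. A \emph{center foliation} of an open set is a continuous foliation of that set by $\mathcal{C}^1$ leaves tangent to $E^c$. A \emph{center curve} is a $\mathcal{C}^1$ curve tangent to $E^c$. A foliation of $M$ is \emph{uniformly compact} if its leaves are compact and have bounded volume. Equivalently, all its leaves are compact with finite holonomy \cite{Ep}. Its leaf space is then Hausdorff, and the foliation is a generalized Seifert fibration.

\subsection{Main Result.}

\begin{main}
Let $f$ be partially hyperbolic, and let $U\subset\Omega(f)$ be a non-empty open invariant set with an invariant center foliation $\F$ whose leaves are compact. Assume one of the following:
\begin{enumerate}
\item[(a)] every center curve in $U$ is contained in a leaf of $\F$;
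\item[(b)] $\dim E^s=1$ or $\dim E^u=1$.
\end{enumerate}
Then $U$ is dense, and $\F$ extends to an invariant, uniformly compact center foliation of $M$.
\end{main}

By \cite[Theorem 1]{BB}, an invariant uniformly compact center foliation forces $f$ to be dynamically coherent, so this is a further conclusion.

Nothing is assumed about $E^c$ outside $U$, and no bound is assumed for the volumes inside $U$. Condition (a) is unique integrability of $E^c$ on $U$. It holds, for instance, if $E^c$ is Lipschitz on $U$. Under (a), invariance can be dropped from the hypotheses. Indeed, a leaf is then the set of points reached from one of its points by center curves, so the iterates of $\F$ agree where they overlap. Thus, for a transitive or conservative map, \emph{a single tube, however thin, on which $E^c$ integrates uniquely to compact leaves makes $M$ a generalized Seifert fibration by center leaves.}

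\subsection{Global Stability.}

When a center foliation of $M$ is given, one leaf is enough.

\begin{theorem}\label{global}
Let $f$ be partially hyperbolic with $\Omega(f)=M$, and let $\Fc$ be an invariant center foliation of $M$. Assume that every center curve lies in a leaf, or that one of $E^s,E^u$ is one dimensional. The following are equivalent.
\begin{enumerate}
\item Some leaf is compact and has finite holonomy.
\item The union of the compact leaves is not meager.
\item $\Fc$ is uniformly compact.
\end{enumerate}
If $f$ is $\mathcal{C}^2$ and preserves a smooth volume, they are also equivalent to
\begin{enumerate}
\item[(4)] The union of the compact leaves has positive volume.
\end{enumerate}
\end{theorem}

In particular, one compact leaf with finite fundamental group makes every leaf compact. In the conservative case there is a dichotomy, which does not require ergodicity: either almost every center leaf is non-compact, or $\Fc$ is uniformly compact.

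D. Bohnet \cite[Theorem 1]{Bo} proved that if an invariant center foliation is uniformly compact and $E^u$ is one dimensional and oriented, then the leaf space is a torus, on which $f$ induces a map conjugate to a hyperbolic automorphism. Passing to the orientation cover of $E^u$, we obtain the following.

\begin{corollary}\label{torus}
Suppose that $\dim E^u=1$, and that $f$ satisfies the hypotheses of the Main Theorem or one of the conditions in Theorem \ref{global}. Then, up to a double cover, $f$ fibers over a hyperbolic toral automorphism, with the center leaves as fibers.
\end{corollary}

\subsection{Earlier Work.}

P. Carrasco \cite{Ca} proved that a dynamically coherent center foliation is uniformly compact if \emph{all} its leaves are compact and \emph{all} its periodic leaves have finite holonomy. A. Gogolev \cite{Go} obtained uniform compactness for circle leaves when $\dim E^s,\dim E^u\le2$. V. De Martino and S. Martinchich \cite{DM} obtained it when $\dim E^u=1$. These results also assume coherence and compactness of every leaf, but they need no recurrence. Their proofs study the compact leaves inside the \emph{bad set}, where the volume is not locally bounded. That approach is not available here: the complement of $U$ might contain no compact leaf, and might not be foliated at all.

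Bonatti and Wilkinson \cite[Theorem 1]{BW} start from a transitive map of a $3$-manifold with a periodic center circle and a second circle homoclinic to it. They conclude that a finite cover is a skew product. In higher dimensions such a pair of circles no longer suffices, as we show in Section 4.

The classical model for Theorem \ref{global} is Reeb's theorem for foliations of codimension one \cite{Re}.

\subsection{Idea of the Proof.}

Recurrence makes a typical leaf of $\F$ a graph, along stable leaves, over a leaf lying in a fixed compact set $K\subset U$. We must bound the heights of these graphs. After $n$ iterates a graph is very low at its base point, although its leaf may have become very long. Suppose that it is high at some other point. Within a short unstable distance of that point there is a leaf of $K$, over which the corresponding graph is low everywhere. Comparing the two, we find a third graph that becomes high one step closer to its base point, and we repeat.

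Pulled back to time zero, the unstable jumps of this process are negligible compared with its center steps, by domination. Unique integrability then keeps the process close to the original leaf, so it runs all the way to the base point. This is absurd, because the graphs are low there.

Section 2 constructs the graphs, and Section 3 proves the theorems. Section 4 discusses the hypotheses.

\section{Center Leaves as Graphs}

In this section $\F$ is an invariant center foliation of an open invariant set $U$. We assume that $U=M$ or that all leaves are compact. Every statement has a symmetric version, obtained by replacing $f$ with $f^{-1}$.

\subsection{Local Product Structure.}

We use an adapted metric in which the three bundles are almost orthogonal \cite{Gou}. The leaf through $x$ is $L_x$, and $d_s,d_c,d_u$ are the distances along leaves. The open discs of radius $r$ for these distances are $W^s(x;r)$, $L(x;r)$ and $W^u(x;r)$. For small $r_0>0$ and $x\in U$ put
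$$D^u(x)=\bigcup_{z\in L(x;r_0)}W^u(z;r_0),\qquad D^s(x)=\bigcup_{z\in L(x;r_0)}W^s(z;r_0).$$
These are $\mathcal{C}^1$ discs tangent to $E^c\oplus E^u$ and to $E^c\oplus E^s$. This is the invariant manifold theorem \cite[Theorem 6.1]{HPS}, applied to the disjoint union of the leaves. Since the bundles are uniformly continuous, transversality gives $0<\delta_0\ll r_0$ with the following property.

\begin{enumerate}
\item[(P)] If $x\in U$, $w\in M$ and $d(x,w)\le\delta_0$, then $W^s(w;r_0)$ meets $D^u(x)$ at exactly one point $\pi^s_x(w)$, which is continuous in $(x,w)$. This point is reached from $x$ by a center arc followed by an unstable arc, each of length at most $2d(x,w)$. Moreover, $d_s(w,\pi^s_x(w))\le2d(w,p)$ for every $p\in D^u(x)$.
\end{enumerate}

The symmetric projection onto $D^s(x)$ is denoted by $\pi^u_x$. We use two further standard facts. First, a path in a center or strong leaf that stays $\delta_0$-close to its initial point stays in a plaque, on which the intrinsic distance is at most twice the ambient one. Second, $d_s$ is continuous on the set of pairs where it is at most a given constant, and so is $d_u$. This is because large strong discs lie in iterates of local ones, which are embedded and vary continuously.

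\subsection{Linked Leaves.}

Call $K\subset U$ \emph{fibered} if it is a compact union of compact leaves, and the embedded submanifold $L_x$ depends continuously on $x\in K$ in the $\mathcal{C}^1$ topology. By compactness, a fibered set has the following properties.
\begin{enumerate}
\item[(F1)] Two leaves of $K$ through nearby points are close in the Hausdorff distance, uniformly on $K$.
\item[(F2)] There is $\rho>0$ such that two points of one leaf of $K$ at distance at most $\rho$ lie in a common plaque. In particular, distinct points of such a leaf are never joined by a stable or unstable arc of length at most $\rho$.
\item[(F3)] For each $r>0$, the leaves of $K$ are covered by a bounded number of center discs of radius $r$.
\end{enumerate}

\begin{definition}
Two leaves $L,L'$ are \emph{$s$-linked} if some stable leaf meets both, and there is a fibered set containing $f^nL\cup f^nL'$ for infinitely many $n\ge0$.
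\end{definition}

The next lemma is the coherence argument of \cite{BB} in the absence of holonomy, carried out along a sequence of return times. Return times are used in a similar way for the volume recurrent leaves of \cite{Go}. Put $\delta_1=\delta_0/2$.

\begin{lemma}\label{graph}
Let $L,L'$ be $s$-linked.
\begin{enumerate}
\item The stable leaf through any $z\in L$ meets $L$ only at $z$, and meets $L'$ at exactly one point $h(z)$. The map $h:L\to L'$ is a homeomorphism. We call $\max_z d_s(z,h(z))$ the \emph{height} of the pair.
\item If $d_s(z,h(z))<\delta_1$, then $L(h(z);\delta_1)\subset D^s(z)$.
\item For every fibered set $K'$ and every $\epsilon>0$ there is $\beta>0$, depending only on $K'$ and $\epsilon$, with the following property. If $L\cup L'\subset K'$ and $d_s(z,h(z))<\beta$ for some $z$, then the height is less than $\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
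Let $K$ be the fibered set in the definition, and let $\rho$ be its constant in (F2). By (F1), the Hausdorff distance between $f^nL$ and $f^nL'$ tends to zero along the return times $n$. By (F2) and contraction, no stable leaf meets $L$ twice or $L'$ twice.

\emph{Claim:} Let $\Sigma\subset L'$ be connected, and let $p:\Sigma\to\bigcup_{z\in L}W^s(z;r_0)$ be continuous, with $p(w)\in W^u(w;r_0)$ for all $w$. If $p$ fixes a point, then $p$ is the identity.

Along the return times, both $f^nw$ and $f^np(w)$ approach $f^nL$, uniformly in $w$. The function $w\mapsto d_u(f^nw,f^np(w))$ is continuous and vanishes at the fixed point. Suppose that it took the value $\rho$ for infinitely many return times. In the limit we would get two points of one leaf of $K$ at unstable distance $\rho$, contradicting (F2). By connectedness the function is therefore less than $\rho$ for all large return times. Pulling back, we get $p(w)=w$, which proves the Claim.

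Let $z\in L$ and $y\in L'\cap W^s(z;\delta_1)$. The Claim, applied to $\Sigma=L(y;\delta_1)$ and $p=\pi^u_z$, gives $L(y;\delta_1)\subset D^s(z)$. This will be (2) once $h$ is constructed.

Now suppose that $L\cup L'\subset K'$, and that the two leaves contain points at a very small stable distance. By (F1), their Hausdorff distance is less than a prescribed small number $\epsilon'$. For $w\in L'$ put $p(w)=\pi^u_z(w)$, where $z\in L$ is any point with $d(z,w)<\epsilon'$. By (F2) for $K'$ and by (P), this does not depend on $z$ and is continuous in $w$. By the Claim $p$ is the identity, so each point of $L'$ lies within stable distance $2\epsilon'$ of $L$. The same holds with the two leaves exchanged. Hence $h$ is a well defined bijection of height at most $2\epsilon'$. Its graph is closed, so it is a homeomorphism.

This proves (3), and it proves (1) for such pairs. For a general pair, apply this case at a large return time with $K'=K$, and pull back.
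\end{proof}

\section{Proof of the Main Theorem}

Leaves without holonomy are dense \cite{EMT}. By Reeb's local stability theorem \cite{Re}, they form an open invariant subset of $U$ on which $\F$ is a locally trivial fibration. A center foliation of $M$ that agrees with $\F$ on this subset agrees with $\F$ on all of $U$, by continuity.

\emph{We therefore assume that $\F$ has no holonomy.} Then the saturation of any compact subset of $U$ is fibered.

Put $\Lambda=\max\{\norm{df},\norm{df^{-1}}\}$. Fix $0<\delta<\delta_1/1000$ and $\theta<1$ such that $\norm{df|E^s}\le\theta$, $\norm{df^{-1}|E^u}\le\theta$, and
\begin{equation}\label{dom}
\norm{df(v^c)}\le\theta\norm{df(v^u)}
\end{equation}
for all unit vectors $v^c\in E^c$ and $v^u\in E^u$ whose base points are at most $2\delta$ apart.

\subsection{Regular Leaves.}

A point $x$ is \emph{$s$-regular} if its $\omega$-limit set meets $U$. It is \emph{$u$-regular} if its $\alpha$-limit set meets $U$. It is \emph{regular} if both conditions hold. Such points belong to $U$, since $U$ is open and invariant.

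The $s$-regular points form an invariant set, saturated by $\F$ and by stable leaves. If $x$ is $s$-regular and $y\in W^s(x)$, then $L_x$ and $L_y$ are $s$-linked. We write $h_{x,y}:L_x\to L_y$ for the map given by Lemma \ref{graph}.

\begin{lemma}\label{dense}
The regular points are dense in $M$. The $s$-regular points are dense in every unstable leaf, and the $u$-regular points are dense in every stable leaf. There is a fibered set $K$ whose interior meets $W^s(w;\delta)$ and $W^u(w;\delta)$ for every $w\in M$.
\end{lemma}

\begin{proof}
Since $U\subset\Omega(f)$ is open, Baire's theorem shows that the points recurrent in both time directions are dense in $U$. These points are regular, so their stable leaves lie in $U$. Hence $\overline U$ is saturated by stable leaves.

Let $w$ be within $\delta$ of $\overline U$, and choose a regular point $x$ within $2\delta$ of $w$. The disc $D^u(x)$ consists of $u$-regular points, so $\pi^s_x(w)\in U$. Therefore $w\in\overline U$. Thus $\overline U$ is open, and $\overline U=M$.

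Now fix $w\in M$ and let regular points $x$ tend to $w$. The $s$-regular points $\pi^u_x(w)$ tend to $w$ inside $W^u(w)$, and the symmetric statement holds too. In particular, every disc $W^s(w;\delta)$ and every disc $W^u(w;\delta)$ meets $U$. Meeting a given open set is an open condition on $w$, so compactness of $M$ provides $K$.
\end{proof}

We fix this set $K$, and from now on we write $\pi_x=\pi^s_x$. For $v,v'\in U$ write
$$v\sim v'\quad\text{if}\quad d(v,v')\le100\delta\ \text{ and }\ v'\in D^u(v).$$

\begin{lemma}\label{coh}\
\begin{enumerate}
\item If $v\sim v'$ and $w$ is within $100\delta$ of both points, then $\pi_v(w)=\pi_{v'}(w)$. Consequently, $\sim$ is an equivalence relation on each subset of $U$ of diameter at most $100\delta$.
\item Let $Y$ be connected, and let $v,v',w:Y\to U$ be continuous. Assume that each of $v,v'$ takes values in a single leaf of $\F$, and that $d(v(t),w(t))\le20\delta$. Assume also that $v'(t)\in W^s(w(t))$, with $d_s(w(t),v'(t))$ continuous in $t$. If
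$$v'(t)=\pi_{v(t)}(w(t))$$
holds for one $t$, then it holds for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $z$ is $u$-regular and $y\in W^u(z;\delta_1)$, the unstable version of Lemma \ref{graph}(2) gives $L(y;\delta_1)\subset D^u(z)$. By density and the continuity in (P), this inclusion holds for all $z\in U$ and $y\in U\cap W^u(z;\delta_1)$.

The point $\pi_{v'}(w)$ is reached from $v$ by four arcs, of types center, unstable, center, unstable, each of length at most $200\delta$. The inclusion just proved lets us replace the middle two by a center arc followed by an unstable arc, each of length at most $800\delta$. Hence $\pi_{v'}(w)\in D^u(v)$, and so $\pi_{v'}(w)=\pi_v(w)$. Symmetry and transitivity follow, because $w\in D^u(v)$ is equivalent to $\pi_v(w)=w$.

(2) The identity is a closed condition on $t$. If it holds at $t$, then $d(v(t),v'(t))\le60\delta$, so $v(t)\sim v'(t)$. For $t'$ near $t$ we get
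$$v(t')\sim v(t)\sim v'(t)\sim v'(t').$$
Thus $v'(t')$ belongs to $D^u(v(t'))\cap W^s(w(t');r_0)$, and the identity holds at $t'$.
\end{proof}

\subsection{Bounding the Heights.}

The central step is the following.

\begin{proposition}\label{bound}
Assume \textup{(a)}, or assume that $\dim E^s=1$. Then:
\begin{enumerate}
\item[$(B^s)$] There are a fibered set $K_1$ and $R_1>0$ such that every regular leaf is $s$-linked, with height at most $R_1$, to a regular leaf contained in $K_1$.
\end{enumerate}
\end{proposition}

In case (b) we may assume that $\dim E^s=1$, after replacing $f$ by $f^{-1}$ if necessary. The proof in that case is a trapping argument, in the spirit of \cite{BW,DM}.

\begin{proof}[Proof when $\dim E^s=1$]
Let $x$ be regular, and let $y$ be the first point of $K$ on a closed ray of $W^s(x)$ starting at $x$. Fix $z\in L_x$. The map $y'\mapsto h_{x,y'}(z)$, from the arc $[x,y]$ to $W^s(z)$, is injective and continuous by Lemma \ref{graph}(1) and (3). Its image is thus the stable arc from $z$ to $h_{x,y}(z)$.

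Since $K$ is saturated, the interior of this arc misses $K$. Its length is therefore at most $2\delta$. Now replace $y$ by a nearby regular point of $W^s(x)$, and let $K_1$ be a fibered neighborhood of $K$. Lemma \ref{graph}(3) gives $(B^s)$ with $R_1=3\delta$.
\end{proof}

Under (a) we use the following lemma. Put $\ell=\delta/10$.

\begin{lemma}\label{key}
Assume \textup{(a)}. For every $R>0$ there is $R'>0$ such that
$$d_s(z,h_{x,y}(z))\le R'$$
for all regular $x\in K$, all $y\in W^s(x;R)$ and all $z\in L(x;\ell)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{bound} under \textup{(a)}, given Lemma \ref{key}]
Let $y$ be regular. By Lemma \ref{dense} there is a regular point $x\in K\cap W^s(y;\delta)$. By (F3), each point of $L_x$ is reached from $x$ by a uniformly bounded number of center steps shorter than $\ell$. All points of $L_x$ are regular and lie in $K$. Applying Lemma \ref{key} once for each step gives a uniform bound for the height.
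\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We may assume that $z\neq x$. We denote the length of an arc $I$ by $|I|$.

\emph{Step 1: a flow along the leaves.} Near $x$, let $p$ be $\exp_x^{-1}$ followed by the orthogonal projection onto $E^c_x$. Write $p(z)=\tau_0e$ with $\norm{e}=1$, so that $0<\tau_0\le2\ell$. On the ball $B(x,2\delta)$, let $X$ be the continuous section of $E^c$ with $dp(X)=e$. Its norm lies between $1/2$ and $2$.

The map $p$ is injective on plaques. Hence (a) implies that $X$ has a unique integral curve through each point of $U\cap B(x,2\delta)$. This defines a continuous local flow $\varphi_\tau$ along the leaves of $\F$, and $\varphi_{\tau_0}(x)=z$.

A \emph{broken orbit} is a path that starts at $z$, follows $-X$ for a total time $\tau_0$, and is interrupted by finitely many \emph{jumps} along unstable arcs. We only consider broken orbits whose jumps have total length less than $\ell$. Such a path stays in $B(x,\delta)$ and consists of $u$-regular points. By Lemma \ref{coh}(1), it lies in $D^u(x)$.

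\emph{Claim:} For every $\eta>0$ there is $\epsilon>0$, independent of $x\in K$ and $z$, such that a broken orbit whose jumps have total length less than $\epsilon$ ends within $\eta$ of $x$.

Otherwise, take counterexamples whose total jump lengths tend to zero. Passing to a subsequence, the data $x,e,\tau_0$ converge, and so do the vector fields $X$. The limit of the points $x$ lies in $K\subset U$. Parametrize the broken orbits by flow time. In a fixed chart they satisfy the integral equation of $-X$, up to errors that tend to zero. By the Arzel\`a--Ascoli argument, a subsequence converges uniformly to an integral curve of the limit field $-X$. This curve starts at $\varphi_{\tau_0}(x)$, where $x$ and $\tau_0$ now denote the limits. By uniqueness it ends at $x$. This contradiction proves the Claim.

\emph{Step 2: a family of graphs.} We choose constants depending only on $R$. Take $m$ with $\theta^mR<\delta$, and put $\eta=\min\{\ell,\delta\Lambda^{-m}\}$. Let $\epsilon<\ell$ be given by the Claim. Apply Lemma \ref{graph}(3) to a fibered neighborhood of $K$. It gives $0<\beta_0<\delta$ such that $L_b$ and $L_{b'}$ have height at most $\delta$ whenever $b\in K$ is $s$-regular and $b'\in W^s(b;\beta_0)$. Finally, choose $n\ge m$ with
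$$\delta\theta^n<\epsilon,\qquad 4\delta\theta^{n-m}<\beta_0.$$

Let $A$ be the set of points of $D^u(x)$ at distance at most $\eta$ from $x$. It is a compact subset of $U$. For $a\in A$ we have $d(f^ma,f^my)\le2\delta$, so we may define $y_a\in W^s(a)$ by
$$f^my_a=\pi_{f^my}(f^ma).$$
Then $y_a$ is continuous in $a$, we have $y_x=y$, and $d_s(f^ma,f^my_a)\le4\delta$.

Let $A'$ be the set of $s$-regular points of $A$. For $a\in A'$ and $0\le\tau\le\tau_0$ define
$$w_a(\tau)=f^n\varphi_\tau(a),\qquad v_a(\tau)=f^nh_{a,y_a}(\varphi_\tau(a)),\qquad s_a(\tau)=d_s(w_a(\tau),v_a(\tau)).$$
Each function $s_a$ is continuous. We shall show that $s_x(\tau_0)<10\delta$. This proves the lemma, with $R'=10\delta\Lambda^n$. We need three facts.

\begin{enumerate}
\item[(i)] We have $s_a(0)<\delta$. If $f^nL_a\subset K$, then $s_a\le\delta$ on $[0,\tau_0]$.
\item[(ii)] There is $\beta>0$ with the following property. If $a,a'\in A'$, $d(a,a')<\beta$ and $s_a\le10\delta$ on $[0,t]$, then $v_a(t)\sim v_{a'}(t)$.
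\item[(iii)] Suppose that $s_a\le10\delta$ on $[t,t']$ and that the arc $w_a([t,t'])$ has length at most $\delta$. Suppose also that $v_a(t)\sim v$ for some $v\in U$ with $d(v,w_a(t))\le2\delta$. Then $s_a(t')\le6\delta$.
\end{enumerate}

Fact (i) follows from the choice of $n$ and $\beta_0$.

In (ii), the number $\beta$ may depend on $x,y,z$ and $n$. By compactness of $A$, for small $\beta$ we have $d(w_a(\tau),w_{a'}(\tau))\le\delta$ for all $\tau$. The points $f^my_a$ and $f^my_{a'}$ are both equivalent to $f^my$, hence to each other. For small $\beta$, the center and unstable arcs joining them are so short that their images under $f^{n-m}$ are shorter than $\delta$. Thus $v_{a'}(0)\in D^u(v_a(0))$, that is,
$$v_{a'}(0)=\pi_{v_a(0)}(w_{a'}(0)).$$
By Lemma \ref{coh}(2) this identity persists on $[0,t]$, which gives (ii).

For (iii), observe that $v_a([t,t'])$ is a path in a center leaf that stays within $11\delta$ of $w_a(t)$. Hence $v_a(t')\sim v_a(t)\sim v$, and so $v_a(t')=\pi_v(w_a(t'))$. Since $d(v,w_a(t'))\le3\delta$, fact (iii) follows from (P).

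\emph{Step 3: descent.} Call a pair $(a,t)\in A'\times[0,\tau_0]$ \emph{bad} if $s_a$ takes the value $10\delta$ somewhere on $[0,t]$. Assume for a contradiction that $(a_0,t_0)=(x,\tau_0)$ is bad. We construct an infinite sequence of bad pairs $(a_i,t_i)$ such that:
\begin{enumerate}
\item[$(\alpha)$] $t_{i+1}\le t_i-\frac12\delta\Lambda^{-n}$;
\item[$(\beta)$] $\varphi_{t_{i+1}}(a_i)$ and $\varphi_{t_{i+1}}(a_{i+1})$ are joined by an unstable arc of length at most $2\theta^n(t_i-t_{i+1})$.
\end{enumerate}
Since $t_i\ge0$, property $(\alpha)$ gives the desired contradiction.

Suppose that the sequence has been constructed up to index $i$, and write $a=a_i$. Let $\zeta\le t_i$ be the first time at which $s_a=10\delta$. Let $t\in[0,\zeta]$ be the least number such that the center arc $I=\varphi_{[t,\zeta]}(a)$ satisfies
$$|f^jI|\le\delta\qquad\text{for all }0\le j\le n.$$
If $t=0$, then (i) and (iii), with $v=v_a(0)$, give $s_a(\zeta)\le6\delta$, which is false. So $t>0$, and by minimality $|f^jI|=\delta$ for some $j$ with $0\le j\le n$. It follows that $\zeta-t\ge\frac12|I|\ge\frac12\delta\Lambda^{-n}$. We set $t_{i+1}=t$, so that $(\alpha)$ holds.

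Consider the disc $\Delta=W^u(w_a(t);\delta)$. Each point $b\in f^{-n}\Delta$ is joined to $\varphi_t(a)$ by an unstable arc $J$ with $|f^kJ|\le\delta\theta^{n-k}$ for $0\le k\le n$. The arcs $f^kI$ and $f^kJ$ share an endpoint and have length at most $\delta$, so \eqref{dom} applies at each iterate. Therefore
\begin{equation}\label{jump}
\frac{|J|}{|I|}\le\theta^j\,\frac{|f^jJ|}{|f^jI|}\le\theta^n,
\qquad\text{and hence}\qquad |J|\le2\theta^n(t_i-t).
\end{equation}

We now form a broken orbit. Start at $z$ and follow the orbits of $a_0,\dots,a_i$ backwards, making the jumps given by $(\beta)$. On reaching $\varphi_t(a)$, jump along $J$ to $b$, and then follow $-X$ for time $t$. By $(\beta)$ and \eqref{jump}, the total length of the jumps is at most $2\theta^n\tau_0<\delta\theta^n<\epsilon$. By Step 1, the endpoint $\varphi_{-t}(b)$ belongs to $A$. We thus have a continuous map
$$\Delta\to A,\qquad w\mapsto\varphi_{-t}(f^{-n}w),$$
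which sends $w_a(t)$ to $a$ and sends $s$-regular points into $A'$.

By Lemma \ref{dense}, there is a path in $\Delta$ from $w_a(t)$ to an $s$-regular point of $K$. Subdivide this path finely and approximate the subdivision points by $s$-regular points of $\Delta$. We obtain $a=b_0,b_1,\dots,b_N\in A'$ such that
$$d(b_k,b_{k+1})<\beta,\qquad w_{b_k}(t)\in\Delta,\qquad w_{b_N}(t)\in K.$$

Suppose that none of the pairs $(b_k,t)$ is bad. Then all the points $v_{b_k}(t)$ lie within $11\delta$ of $w_a(t)$, and consecutive ones are equivalent by (ii). Hence $v_a(t)\sim v_{b_N}(t)$. By (i), the point $v_{b_N}(t)$ is within $2\delta$ of $w_a(t)$. Now (iii) gives $s_a(\zeta)\le6\delta$, which is again false.

So some pair $(b_k,t)$ is bad, and we put $a_{i+1}=b_k$. Property $(\beta)$ follows from \eqref{jump}. This completes the induction and the proof.
\end{proof}

\subsection{Extending the Foliation.}

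Consider the following equicontinuity property.
\begin{enumerate}
\item[$(C^s)$] For every $\epsilon>0$ there is $\beta>0$ such that $L_x$ and $L_y$ have height less than $\epsilon$ whenever $x$ is regular and $y\in W^s(x;\beta)$.
\end{enumerate}
Let $(B^u)$ and $(C^u)$ be the unstable versions of $(B^s)$ and $(C^s)$.

In $(B^s)$ and $(B^u)$ we may always take $R_1=\delta$. For $(B^u)$, apply the property to $f^kL$, where $\theta^kR_1\le\delta$, and pull back. This replaces $K_1$ by the fibered set $f^{-k}K_1$. The argument for $(B^s)$ is symmetric.

\begin{lemma}\label{equi}
We have $(B^u)\Rightarrow(C^s)\Rightarrow(B^s)$, and symmetrically $(B^s)\Rightarrow(C^u)\Rightarrow(B^u)$.
\end{lemma}

\begin{proof}
We begin with an observation.
\begin{enumerate}
\item[$(*)$] Let $d_u(w,w')\le\delta$, and let $v\in U\cap W^s(w)$. Then $d_s(w',\pi_v(w'))$ tends to zero with $d_s(w,v)$, uniformly in $w,w',v$.
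\end{enumerate}
Indeed, the unstable foliation is uniformly continuous, so the disc $W^u(v;2\delta)\subset D^u(v)$ passes close to $w'$. Then (P) applies.

Assume $(B^u)$ with $R_1=\delta$. Let $x$ be regular, and let $g:L_x\to L'\subset K_1$ be the corresponding homeomorphism along unstable leaves. For $y\in W^s(x;\beta)$ put
$$y'=\pi_y(g(x)),\qquad h=h_{x,y},\qquad h'=h_{g(x),y'}.$$
By $(*)$, the distance $d_s(g(x),y')$ tends to zero with $\beta$. By Lemma \ref{graph}(3), applied to a fibered neighborhood of $K_1$, so does the height of $h'$. Both limits are uniform in $x$.

Since $y\sim y'$, the identity
$$h(w)=\pi_{h'g(w)}(w)$$
holds at $w=x$. By Lemma \ref{coh}(2) it holds for every $w\in L_x$. A second application of $(*)$ shows that the height of $h$ tends to zero with $\beta$, uniformly in $x$. This is $(C^s)$.

Now assume $(C^s)$, and take the number $\beta$ corresponding to $\epsilon=1$. By Lemma \ref{dense}, each regular point is joined to a regular point of $K$ by a chain of regular points on its stable leaf, with steps shorter than $\beta$. The number of steps is uniformly bounded. Heights are subadditive, so $(B^s)$ follows.
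\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
By Proposition \ref{bound} and Lemma \ref{equi}, all four properties $(B^s)$, $(B^u)$, $(C^s)$ and $(C^u)$ hold.

Let $x,y$ be nearby regular points. The point $q=\pi_x(y)$ is $u$-regular because it lies in $D^u(x)$, and $s$-regular because it lies in $W^s(y)$. Compose the unstable map $L_x\to L_q$ with the stable map $L_q\to L_y$. The result is a homeomorphism $L_x\to L_y$ that sends a point of the plaque of $x$, close to $x$, to $y$. By $(C^u)$ and $(C^s)$, its maximal displacement tends to zero with $d(x,y)$, uniformly. It therefore carries the plaque of $x$ into the plaque of $y$, moving points very little.

Work in a small chart, in which plaques are graphs over a fixed ball of center directions. We have just shown that the graph through a regular point depends uniformly continuously on that point, in the $\mathcal{C}^0$ topology. Since the graphs are tangent to the continuous bundle $E^c$, the same holds in the $\mathcal{C}^1$ topology. Regular points are dense, so we obtain a graph $P(x)$ tangent to $E^c$ through every point $x$, depending continuously on $x$.

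The implication $x'\in P(x)\Rightarrow P(x')=P(x)$ holds for regular $x$, and it passes to the limit. Hence the graphs through the points of a transverse disc are pairwise disjoint. By invariance of domain they form a foliation box. These boxes define a center foliation $\Fc$ of $M$. By continuity, $\Fc$ extends $\F$ and is invariant.

It remains to bound the volumes. Use $(B^s)$ with $R_1=\delta$. A homeomorphism of height at most $\delta$ sends each center disc of radius $\delta$ into a center disc of radius $6\delta$. By (F3), regular leaves are therefore covered by a bounded number of such discs, so their volumes are at most some constant $V$.

The volume of leaves, with values in $(0,\infty]$, is lower semicontinuous. Indeed, any finite family of disjoint small closed discs in a leaf persists in nearby leaves, with almost the same volume. Hence every leaf of $\Fc$ has volume at most $V$. Center discs of radius $\delta$ have volume bounded below, so a leaf of finite volume is compact. Thus $\Fc$ is uniformly compact.
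\end{proof}

\subsection{Proof of Theorem \ref{global}.}

Let $C_V$ be the union of the leaves of volume at most $V$. As just explained, $C_V$ is closed and consists of compact leaves. The union of all the compact leaves is $C=\bigcup_{V\in\mathbb{N}}C_V$.

Clearly (3) implies each of the other conditions. Condition (1) implies (2), by local stability. If (2) holds, then some $C_V$ has non-empty interior. By \cite{EMT} and local stability, the union $U$ of the compact leaves without holonomy is then non-empty, open and invariant. The Main Theorem applies to $U$. The resulting foliation agrees with $\Fc$ on the dense set $U$, hence everywhere, and (3) follows.

It remains to prove that (4) implies (2). We apply Section 2 to $\F=\Fc$ on all of $M$.

\emph{Typical leaves are linked.} By Lusin's theorem, there is an increasing sequence of compact subsets of $C$, exhausting $C$ in measure, on each of which $x\mapsto\vol(L_x)$ is continuous. Their saturations $K_j$ are fibered. To see this, suppose that $x_k\to x$ and $\vol(L_{x_k})\to\vol(L_x)$. If the holonomy of a generator of $\pi_1(L_x)$ moved the plaque of $x_k$, then $L_{x_k}$ would have almost twice the volume of $L_x$, or more. So for large $k$ the leaf $L_{x_k}$ is a one-sheeted graph over $L_x$, and these graphs converge to $L_x$.

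By Birkhoff's theorem, for almost every $x\in C$ the forward and backward frequencies of visits to $K_j$ tend to $1$ as $j\to\infty$. Call such points \emph{typical}. Given two typical points, choose $j$ for which all their frequencies exceed $1/2$. Their orbits then visit $K_j$ simultaneously infinitely often, in both time directions. So typical points on a common stable leaf have $s$-linked leaves, and typical points on a common unstable leaf have $u$-linked leaves.

The set of typical points is invariant. By the Hopf argument and the absolute continuity of the strong foliations \cite{BP}, for almost every typical $x$ the following holds: almost every $y\in W^u(x)$ is typical, and for almost every such $y$, almost every point of $W^s(y)$ is typical. Fix such a point $x$.

\emph{Linked leaves that are close at one point are close everywhere.} Let $L,L'$ be $s$-linked, with map $h$, and suppose that $d_s(z,h(z))<\delta_1$. Apply Lemma \ref{graph}(2) with the two leaves exchanged. For $z'\in L(z;\delta)$ it gives $z'\in D^s(h(z))$, and hence $h(z')=\pi^s_{h(z)}(z')$. By (P),
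$$d_s(z',h(z'))\le2\,d\bigl(z',L(h(z);r_0)\bigr).$$
The foliation $\Fc$ is uniformly continuous on $M$, so the right-hand side tends to zero uniformly with $d_s(z,h(z))$.

Iterate this estimate along a bounded number of center steps. For each $D>0$ we get $\beta>0$ such that the height is at most $\delta$, provided that $L$ has intrinsic diameter at most $D$ and that $d_s(z,h(z))<\beta$ for some $z$. As in the previous subsection, the volume and the diameter of $L'$ are then bounded in terms of $D$. The same is true for $u$-linked leaves.

\emph{Conclusion.} Apply this first along $W^u(x)$, and then along the stable leaves through its typical points. We find $\beta,\beta',V>0$ such that $C_V$ contains a dense subset of
$$\bigcup_{y\in W^u(x;\beta)}W^s(y;\beta').$$
Being closed, $C_V$ contains this whole set. By (P), the set meets every center leaf that passes close to $x$. Hence $C_V$ is a neighborhood of $x$, and (2) holds. \qed

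\section{Concluding Remarks}

Theorem \ref{global} is false for foliations without dynamics. Foliate each torus $\mathbb{T}^2\times\{t\}$ of $\mathbb{T}^3$ by lines of slope $\sigma(t)$. Take for $\sigma$ a non-constant continuous function that is locally constant and rational on an open dense set of full measure. Almost every leaf is then a circle without holonomy. Nevertheless, the lengths are unbounded and some leaves are not compact.

The holonomy assumption in Theorem \ref{global}(1) cannot be omitted. The time-one map of the geodesic flow of a closed hyperbolic surface has a dense set of compact center leaves, while almost every leaf is a line.

Nor do homoclinic center circles suffice beyond dimension three. Let $A$ be a hyperbolic automorphism of $\mathbb{T}^2$, and let $M$ be the mapping torus of $\mathrm{Id}\times A$ on $\mathbb{T}^2\times\mathbb{T}^2$. Let $f$ be the map induced by $A\times A$, composed with a small positive irrational time of the suspension flow. Then $f$ is transitive, conservative and partially hyperbolic, and its center foliation is the smooth foliation by flow lines. The leaves through $\mathbb{T}^2\times\{0\}$ are circles, and they include a fixed circle and circles homoclinic to it. Almost every leaf is non-compact.

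Hypothesis (a) enters only in Step 1 of Lemma \ref{key}, where it keeps broken orbits close to the original leaf. Center bundles need not be uniquely integrable, even when there is a compact center foliation \cite{HHU}. We do not know whether (a) can be removed when both strong bundles have dimension at least two. We also do not know whether the recurrence assumption can be removed.

Finally, Pugh also asked whether a system with compact center leaves fibers, on a finite cover, over an Anosov diffeomorphism. Corollary \ref{torus} gives this conclusion from a single leaf when a strong bundle is one dimensional. In higher codimension our results reduce the problem to the uniformly compact case, which we do not settle.

\end{document}
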